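\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{expl}[thm]{Example}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\title[Sasaki-Einstein metrics on spheres]{A short proof that spheres carry infinitely many families of Sasaki-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu, Sano and Tasin proved that every homotopy sphere of odd dimension at least $5$ that bounds a parallelizable manifold carries infinitely many families of Sasaki-Einstein metrics. We give a short proof. An elementary identity reduces their signature computation to a single sum. The metrics come from H\"older's inequality, following Ghigi and Koll\'ar, with no use of K-stability.
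\end{abstract}

\maketitle

\section{Introduction}

A compact Riemannian manifold $(S,g)$ of dimension $2n-1$ is Sasaki-Einstein when the cone metric $dr^2+r^2g$ on $S\times\bR_{>0}$ is K\"ahler and Ricci-flat. In that case $\Ric_g=(2n-2)g$, so the scale of $g$ is fixed and its volume is an invariant.

Boyer, Galicki and Koll\'ar \cite{BGK05} found many such metrics on standard and exotic spheres. They conjectured that one exists on every element of $bP_{2n}$, the group of oriented homotopy $(2n-1)$-spheres bounding parallelizable manifolds, and this was verified by computer up to dimension $15$ in \cite{BGKT05}. Ghigi and Koll\'ar \cite{GK07} obtained further examples from a sharper existence criterion. Collins and Sz\'ekelyhidi \cite{CS19} produced infinitely many families on $S^5$ and conjectured the same for all higher odd-dimensional standard spheres. Both conjectures are contained in the following theorem of Liu, Sano and Tasin \cite[Theorem 1.1]{LST25}, which we reprove here.

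\begin{thm}\label{thm:main}
For $n\geq 3$, every $\Sigma\in bP_{2n}$ carries infinitely many inequivalent families of Sasaki-Einstein metrics. More precisely, $\Sigma$ has a sequence of Sasaki-Einstein metrics whose volumes strictly decrease to $0$. No two of them are isometric, and no two lie in the same connected component of the moduli space of Einstein metrics on $\Sigma$.
\end{thm}

As in the works above, the metrics live on links of Brieskorn-Pham singularities. For $\bfa=(a_0,\dots,a_n)\in\bZ_{\geq2}^{n+1}$, put
\[
Y(\bfa):=(z_0^{a_0}+\dots+z_n^{a_n}=0)\subset\bC^{n+1},\qquad L(\bfa):=Y(\bfa)\cap S^{2n+1},
\]
and $\eps(\bfa):=\sum_{i=0}^n\frac1{a_i}-1$. The proof has an analytic half and a topological half.

\begin{thm}\label{thm:exist}
If $n\geq3$ and $0<\eps(\bfa)<n/\max_i a_i$, then $L(\bfa)$ has a Sasaki-Einstein metric of volume
\[
\left(\frac{\eps(\bfa)}{n}\right)^{n}a_0\cdots a_n\cdot\Vol(S^{2n-1}).
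\]
\end{thm}

\begin{thm}\label{thm:translate}
Let $n\geq3$ and $\Sigma\in bP_{2n}$. There are integers $b_2,\dots,b_n\geq2$ and $Q\geq1$ such that $L(2,2,b_2+M,\dots,b_n+M)$ is oriented diffeomorphic to $\Sigma$ for every multiple $M\geq0$ of $Q$.
\end{thm}

For large $M$ the links of Theorem \ref{thm:translate} satisfy the hypothesis of Theorem \ref{thm:exist}, and their volumes are of order $1/M$. This gives Theorem \ref{thm:main}.

We keep the overall plan of \cite{LST25}, including the use of volume to separate families. For even $n$ we also keep their exponents $(2,2,p,\dots,p,p+1,p+l)$, and their idea of showing that the signature is polynomial along a progression that starts at Brieskorn's example $p=2$. Three steps become simpler.

The main one is the polynomiality. In \cite[Proposition 3.2 and Lemmas 3.4--3.7]{LST25} it is obtained by inclusion-exclusion from lattice point counts in simplices. These are evaluated using a formula for triangles, a case analysis of a triple sum, and the theorems of Ehrhart and Pick. We observe instead that the sum over the coordinate with exponent $p+1$ equals a sum over a coordinate with exponent $p$, plus exactly one term (Lemma \ref{lem:key}). The signature then becomes a sum of a piecewise polynomial function of one variable.

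Second, in \cite{LST25} the existence statement in Theorem \ref{thm:exist} is deduced from the K-stability of hyperplane arrangements \cite{Fuj21}, the behavior of K-stability under finite covers, and the Yau-Tian-Donaldson theorem for cones \cite{CS19}. We return to the older method of \cite{AGP06,GK07}, which compares the problem with the Fubini-Study metric. For pairwise coprime exponents the statement is \cite[Theorem 1]{GK07}, and the method does not need coprimality. We claim no novelty for this step, but we include the proof, which is one application of H\"older's inequality. Similar interpolation arguments appear in \cite{Ber13,LS14}.

Third, for odd $n$ we use exponents of the same shape as in \cite{LST25}, but translating a fixed tuple replaces the prime number theorem and Dirichlet's theorem.

Section \ref{s:BP} states the classical results we use and proves Theorem \ref{thm:exist}. Section \ref{s:infinite} proves Theorems \ref{thm:translate} and \ref{thm:main}. No result of \cite{LST25} is used, and we do not address its other results on K-stability, moduli and contact structures.

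\section{Links of Brieskorn-Pham singularities}\label{s:BP}

Throughout, $n\geq3$ and $\bfa\in\bZ_{\geq2}^{n+1}$.

\subsection{Topology and diffeomorphism types}
The link $L(\bfa)$ is a closed $(2n-1)$-manifold, oriented as the boundary of its Milnor fiber, which is parallelizable. We need the following results of Kervaire-Milnor \cite{KM63} and Brieskorn \cite[S\"atze 1--3]{Bri66}; see also \cite[Chapter 9]{BG08}.

\begin{thm}\label{thm:odd}
Let $n$ be odd. Every element of $bP_{2n}$ is the standard sphere or the Kervaire sphere (the two may coincide). Suppose that $\gcd(a_i,a_j)=2$ for $0\leq i<j<n$, and that $a_n$ is coprime to all other $a_i$. Then $L(\bfa)$ is the standard sphere if $a_n\equiv\pm1\pmod 8$, and the Kervaire sphere if $a_n\equiv\pm3\pmod 8$.
\end{thm}

\begin{thm}\label{thm:even}
Let $n$ be even. The group $bP_{2n}$ is finite cyclic, and it has a generator $\Sigma_1$ with the following property. Suppose that each of $a_{n-1}$ and $a_n$ is coprime to all the other exponents. Then $L(\bfa)$ is a homotopy sphere with class $\frac{\tau(\bfa)}8\Sigma_1$, where
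\begin{equation}\label{eq:tau}
\tau(\bfa)=\sum_{\substack{(x_0,\dots,x_n)\in\bZ^{n+1}\\ 0<x_i<a_i}}(-1)^{\fl{x_0/a_0+\dots+x_n/a_n}}
\end{equation}
is the signature of the Milnor fiber.
\end{thm}

In the situation of Theorem \ref{thm:even} no sum $\sum x_i/a_i$ is an integer, so \eqref{eq:tau} agrees with Brieskorn's count of lattice points.

\begin{expl}[Brieskorn]\label{ex:brieskorn}
For $n=2m$ and $k\geq1$ we have
\[
\tau(2,\dots,2,3,6k-1)=(-1)^m8k.
\]
Indeed, the exponent of $-1$ in \eqref{eq:tau} is $m-1+\lfloor\frac12+\frac y3+\frac z{6k-1}\rfloor$, where $y\in\{1,2\}$ and $0<z<6k-1$. For either $y$, the last floor is even for $k-1$ values of $z$ and odd for the other $5k-1$. So these links represent all of $bP_{2n}$.
\end{expl}

\subsection{K\"ahler-Einstein metrics}\label{ss:KE}
Write $\eps=\eps(\bfa)$ and assume $\eps>0$. Set
\[
X:=(w_0+\dots+w_n=0)\subset\bP^n,\qquad \Delta:=\sum_{i=0}^n\Bigl(1-\frac1{a_i}\Bigr)H_i,
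\]
where $H_i:=X\cap(w_i=0)$. The $H_i$ are hyperplanes in general position in $X\cong\bP^{n-1}$. So $(X,\Delta)$ is an orbifold, with charts obtained by taking the $a_i$-th root of a local equation of each $H_i$. Put $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, let $\omega=dd^c\log|w|^2$ be the Fubini-Study form on $X$, and set
\[
\rho:=\prod_{i=0}^n\left(\frac{|w_i|}{|w|}\right)^{-2(1-1/a_i)}.
\]
In each orbifold chart $\rho\,\omega^{n-1}$ is a smooth positive volume form with Ricci form $\eps\omega$. In particular $(X,\Delta)$ is a Fano orbifold.

Let $\cP$ be the set of continuous $\omega$-plurisubharmonic functions $u$ on $X$ with $\sup u=0$. The Monge-Amp\`ere energy, and the Ding functional of $(X,\Delta)$, are
\begin{align*}
E(u)&:=\frac1n\sum_{j=0}^{n-1}\int_Xu\,(\omega+dd^cu)^j\wedge\omega^{n-1-j},\\
F(u)&:=-E(u)-\frac1\eps\log\int_Xe^{-\eps u}\rho\,\omega^{n-1}.
\end{align*}
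We use three standard facts. The first two concern only projective space.

\begin{thm}\label{thm:standard}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] \textup{(Moser-Trudinger inequality \cite{DT92})} For every $u\in\cP$ we have $\int_Xe^{-nu}\omega^{n-1}\leq e^{-nE(u)}$.
\item[(ii)] \textup{(\cite[Proposition 2.1]{Tia87})} For all small $\alpha>0$, the integrals $\int_Xe^{-\alpha u}\omega^{n-1}$ are bounded uniformly in $u\in\cP$.
\item[(iii)] \textup{(Tian's properness criterion \cite{Tia97}; for orbifolds see \cite[\S5]{GK07})} If there are $c,c'>0$ such that $F(u)\geq-cE(u)-c'$ for all $u\in\cP$, then $(X,\Delta)$ has an orbifold K\"ahler-Einstein metric.
\end{enumerate}
\end{thm}

Parts (i) and (ii) are usually stated for smooth potentials, and they extend to $\cP$ by uniform approximation. Part (iii) is usually stated for orbifold K\"ahler potentials $\varphi$ of an orbifold K\"ahler form $\omega+dd^c\psi$. The function $\psi$ is continuous on $X$, so $\psi+\varphi$ lies in $\cP$ after adding a constant. This change of reference form alters $F$ and $\sup u-E(u)$ by bounded amounts, and Aubin's functional $J(u)$ is at most $\sup u-E(u)$. So the hypothesis of (iii) implies the usual one.

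\begin{prop}\label{prop:KE}
If $0<\eps<n/\max_ia_i$, then $(X,\Delta)$ has an orbifold K\"ahler-Einstein metric.
\end{prop}

\begin{proof}
Choose $\theta$ with $\eps/n<\theta<1/\max_ia_i$. Then $(1-1/a_i)/(1-\theta)<1$ for all $i$. Since $\sum H_i$ has normal crossings, $\rho^{1/(1-\theta)}$ is integrable. Take $\alpha<\eps$ as in Theorem \ref{thm:standard}(ii). As $\alpha\theta<\eps<n\theta$, there are $\theta_1,\theta_2>0$ with
\[
\theta_1+\theta_2=\theta,\qquad n\theta_1+\alpha\theta_2=\eps.
\]
Integrate against $\omega^{n-1}$. For $u\in\cP$, H\"older's inequality and Theorem \ref{thm:standard}(i), (ii) give
\[
\int e^{-\eps u}\rho\leq\Bigl(\int e^{-nu}\Bigr)^{\theta_1}\Bigl(\int e^{-\alpha u}\Bigr)^{\theta_2}\Bigl(\int\rho^{\frac1{1-\theta}}\Bigr)^{1-\theta}\leq K e^{-n\theta_1E(u)},
\]
with $K>1$ independent of $u$. Hence $F(u)\geq-\frac{\alpha\theta_2}{\eps}E(u)-\frac1\eps\log K$, and Theorem \ref{thm:standard}(iii) applies.
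\end{proof}

\subsection{Sasaki-Einstein metrics and their volumes}
Let $d:=\mathrm{lcm}(a_0,\dots,a_n)$. Let $\bC^*$ act on $Y(\bfa)$ with weights $d/a_i$, and let $Z$ be the quotient orbifold $(Y(\bfa)\setminus\{0\})/\bC^*$. We use the orbifold form of Kobayashi's circle bundle construction (\cite[\S3]{BGK05}, \cite[Lemma 5.1]{BG06}) and the volume formula of \cite[\S3.1]{GMSY07}.

\begin{thm}\label{thm:lift}
An orbifold K\"ahler-Einstein metric of positive scalar curvature on $Z$ lifts, after scaling, to a Sasaki-Einstein metric on $L(\bfa)$. The volume of the lift is $(\eps/n)^na_0\cdots a_n\Vol(S^{2n-1})$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Define $Z\to X$ by $w_i=z_i^{a_i}$. The orbifold charts of $Z$ are the slices $Y(\bfa)\cap(z_i=1)$. At any point of such a slice we have $z_j\neq0$ for some $j\neq i$. The $z_k$ with $k\neq i,j$ are then local coordinates on the slice, the corresponding $w_k/w_i$ are affine coordinates on $X$, and the map reads $w_k/w_i=z_k^{a_k}$. So the slice is locally an orbifold chart of $(X,\Delta)$. Therefore the metric of Proposition \ref{prop:KE} pulls back to an orbifold K\"ahler-Einstein metric of positive scalar curvature on $Z$, and Theorem \ref{thm:lift} applies.
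\end{proof}

\begin{rem}\label{rem:families}
The scale-invariant quantity $s_g\Vol(g)^{2/(2n-1)}$, where $s_g$ is the scalar curvature, is locally constant on the moduli space of Einstein metrics on a closed $(2n-1)$-manifold \cite[Corollary 12.52]{Bes87}. All Sasaki-Einstein metrics in a given dimension have the same positive $s_g$. So two of them with different volumes are non-isometric and lie in different connected components. This is the criterion used in \cite[\S2.4]{LST25}.
\end{rem}

\section{Infinite sequences of Sasaki-Einstein spheres}\label{s:infinite}

\subsection{Spheres of dimension $4m+1$}
Here $n=2m+1$ with $m\geq1$.

\begin{proof}[Proof of Theorem \ref{thm:translate} for odd $n$]
Let $b_2,\dots,b_{n-1}$ be the doubles of distinct primes greater than $7$. Let $b_n=7$ if $\Sigma$ is standard, and $b_n=3$ otherwise. Put
\[
Q:=8\prod_{2\leq i<j\leq n}|b_i-b_j|.
\]
If $Q\mid M$, then $b_i+M\equiv b_i\pmod8$, and for $i\neq j$ we have
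\[
\gcd(b_i+M,b_j+M)=\gcd(b_i+M,b_i-b_j)=\gcd(b_i,b_i-b_j)=\gcd(b_i,b_j).
\]
So Theorem \ref{thm:odd} identifies $L(2,2,b_2+M,\dots,b_n+M)$ with $\Sigma$.
\end{proof}

\subsection{Spheres of dimension $4m-1$}
Here $n=2m$ with $m\geq2$. Fix $k\geq1$ and put $l:=6k-3$ and $h:=l(l-1)$. For an integer $s\geq0$, set
\[
p:=2+hs,\qquad q:=p+l,\qquad \bfa_s:=(2,2,\underbrace{p,\dots,p}_{n-3},p+1,q).
\]
Thus $\bfa_s$ arises from $\bfa_0=(2,\dots,2,3,6k-1)$ by adding $hs$ to all entries but the first two. We have
\begin{equation}\label{eq:pq}
p=q-l,\qquad p+1=q-(l-1),\qquad p(p+1)=(p+1-l)q+h.
\end{equation}
Now $q\equiv l+2\pmod h$, and $l+2$ is coprime to $h$ because $2\nmid l$ and $3\nmid l-1$. Hence $q$ is coprime to $h$, and by \eqref{eq:pq} also to $p(p+1)$. Since $p$ is even, Theorem \ref{thm:even} applies to every $\bfa_s$.

\begin{prop}\label{prop:poly}
There is a polynomial $T$ with rational coefficients such that $\tau(\bfa_s)=T(s)$ for all integers $s\geq0$.
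\end{prop}

We first deduce the main results from it.

\begin{proof}[Proof of Theorem \ref{thm:translate} for even $n$]
By Example \ref{ex:brieskorn} we can choose $k$ so that $L(\bfa_0)$ is $\Sigma$. Let $N\geq1$ be a common denominator of the coefficients of $T$. If $8N|bP_{2n}|$ divides $s$, then $T(s)\equiv T(0)$ modulo $8|bP_{2n}|$, so $L(\bfa_s)$ is also $\Sigma$ by Theorem \ref{thm:even}. We can therefore take $(b_2,\dots,b_n)=(2,\dots,2,3,6k-1)$ and $Q=8hN|bP_{2n}|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\bfa=(2,2,b_2+M,\dots,b_n+M)$ as in Theorem \ref{thm:translate}, and let $M\to\infty$ through multiples of $Q$. Then $\eps(\bfa)=\sum_{i=2}^n\frac1{b_i+M}$ is positive, and
\[
\eps(\bfa)\max_ia_i\longrightarrow n-1,\qquad M\,\eps(\bfa)^na_0\cdots a_n\longrightarrow4(n-1)^n.
\]
By the first limit, Theorem \ref{thm:exist} gives a Sasaki-Einstein metric on $L(\bfa)\cong\Sigma$ for all large $M$. By the second, the volumes tend to $0$. Pass to a subsequence along which they strictly decrease, and apply Remark \ref{rem:families}.
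\end{proof}

It remains to prove Proposition \ref{prop:poly}. We use the fact that each $P\in\bQ[z,y]$ has a discrete primitive, that is, a polynomial $\widehat P\in\bQ[z,y]$ with
\begin{equation}\label{eq:primitive}
\sum_{e\leq z<e'}P(z,y)=\widehat P(e',y)-\widehat P(e,y)\qquad\text{for all integers }e\leq e'.
\end{equation}
For integers $p\geq2$, $\nu\geq0$ and $j$, define
\[
g_\nu(j):=\sum_{0<x_1,\dots,x_\nu<p}(-1)^{\fl{(j+x_1+\dots+x_\nu)/p}}.
\]
Then $g_0(j)=(-1)^{\fl{j/p}}$, and
\begin{equation}\label{eq:g}
g_\nu(j+p)=-g_\nu(j),\qquad g_{\nu+1}(j)=\sum_{x=1}^{p-1}g_\nu(j+x).
\end{equation}

\begin{lem}\label{lem:key}
Let $\nu\geq0$.
\begin{enumerate}
\item[(i)] There is a polynomial $G_\nu$ in two variables over $\bQ$ such that $g_\nu(j)=G_\nu(j,p)$ for all $p\geq2$ and $0\leq j<p$.
\item[(ii)] For $t\in\bR$, put $A=\fl{pt}$, $B=\fl{(p+1)t}$ and $C=\fl{p(p+1)t}$. Then
\[
\sum_{y=1}^{p}g_\nu\left(\fl{pt+\frac{py}{p+1}}\right)=g_{\nu+1}(A)+(-1)^{B-A}g_\nu(C-pB).
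\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Take $G_0=1$. For $0\leq j<p$, \eqref{eq:g} gives
\[
g_{\nu+1}(j)=\sum_{j<i<p}g_\nu(i)-\sum_{0\leq i<j}g_\nu(i),
\]
so the claim follows from \eqref{eq:primitive} by induction on $\nu$.

(ii) Put $D:=\fl{(p+1)(pt-A)}=C-(p+1)A$, so that $0\leq D\leq p$. Write
\[
pt+\frac{py}{p+1}=A+y+\Bigl(pt-A-\frac y{p+1}\Bigr).
\]
The term in parentheses lies in $(-1,1)$, and it is nonnegative exactly when $y\leq D$. So the floor is $A+y$ for $y\leq D$, and $A+y-1$ for $y>D$. As $y$ runs from $1$ to $p$, we therefore get the list $A+1,\dots,A+p-1$ together with one extra entry $A+D$. By \eqref{eq:g} the sum is $g_{\nu+1}(A)+g_\nu(A+D)$. Finally $A+D=(C-pB)+p(B-A)$, and \eqref{eq:g} gives the sign.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:poly}]
Put $\nu=n-3$. In \eqref{eq:tau} we have $x_0=x_1=1$, which contributes a factor $-1$. Write $y=x_{n-1}$ and $z=x_n$, and sum first over the $\nu$ coordinates with exponent $p$. Since $\fl{x/p}=\fl{\fl x/p}$ for real $x$, we get
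\[
\tau(\bfa_s)=-\sum_{z=1}^{q-1}\sum_{y=1}^pg_\nu\left(\fl{\frac{pz}q+\frac{py}{p+1}}\right).
\]
Apply Lemma \ref{lem:key}(ii) with $t=z/q$. We have $0\leq A<p$ because $0<t<1$, and $0\leq C-pB<p$ because $B=\fl{C/p}$. So Lemma \ref{lem:key}(i) yields
\begin{equation}\label{eq:single}
\tau(\bfa_s)=-\sum_{z=1}^{q-1}\Bigl(G_{\nu+1}(A,p)+(-1)^{B-A}G_\nu(C-pB,p)\Bigr).
\end{equation}

Group the terms by the value of $i:=\fl{hz/q}\in\{0,\dots,h-1\}$. Since $q$ is coprime to $h=l(l-1)$, neither $lz/q$ nor $(l-1)z/q$ is an integer. Their floors are $\fl{i/(l-1)}$ and $\fl{i/l}$. Thus \eqref{eq:pq} gives
\[
A=z-1-\fl{\frac i{l-1}},\qquad B=z-1-\fl{\frac il},\qquad C=(p+1-l)z+i.
\]
In particular $B-A$ depends only on $i$. As $p=2+hs$, the summand of \eqref{eq:single} equals $P_i(z,s)$ for fixed polynomials $P_0,\dots,P_{h-1}\in\bQ[z,s]$.

Since $q=hs+l+2$, the $z$ belonging to a given $i$ are those with $e_i\leq z<e_{i+1}$, where
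\[
e_0:=1,\qquad e_i:=\left\lceil\frac{iq}h\right\rceil=is+\left\lceil\frac{i(l+2)}h\right\rceil\quad(1\leq i\leq h).
\]
Each $e_i$ is a polynomial in $s$, and $e_0\leq e_1\leq\dots\leq e_h=q$ for every $s\geq0$. By \eqref{eq:primitive}, which allows empty ranges,
\[
\tau(\bfa_s)=-\sum_{i=0}^{h-1}\Bigl(\widehat P_i(e_{i+1},s)-\widehat P_i(e_i,s)\Bigr)\qquad\text{for all }s\geq0.
\]
The right-hand side is a polynomial in $s$.
\end{proof}

We close with the smallest case, which is not needed for the proof.

\begin{expl}
Let $n=4$ and $k=1$, so that $\bfa_s=(2,2,6s+2,6s+3,6s+5)$. Here
\[
G_1(j,p)=p-1-2j,\qquad G_2(j,p)=-j(p-j)-(j+1)(p-j-1).
\]
For $s=0,1,2,3$, formula \eqref{eq:single} gives $8$, $256$, $1176$, $3200$. Since \eqref{eq:tau} has $O(s^3)$ terms, $T$ has degree at most $3$, and so
\[
\tau(\bfa_s)=8(s+1)(3s+1)^2.
\]
Theorem \ref{thm:exist} applies for all $s\geq1$. As $|bP_8|=28$, the positive multiples $s$ of $28$ give infinitely many families of Sasaki-Einstein metrics on the Milnor generator of $bP_8$.
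\end{expl}

\begin{thebibliography}{BGKT05}

\bibitem[AGP06]{AGP06} C. Arezzo, A. Ghigi, and G. P. Pirola, \emph{Symmetries, quotients and K\"ahler-Einstein metrics}, J. Reine Angew. Math. \textbf{591} (2006), 177--200.

\bibitem[Ber13]{Ber13} R. J. Berman, \emph{A thermodynamical formalism for Monge-Amp\`ere equations, Moser-Trudinger inequalities and K\"ahler-Einstein metrics}, Adv. Math. \textbf{248} (2013), 1254--1297.

\bibitem[Bes87]{Bes87} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem[BG06]{BG06} C. P. Boyer and K. Galicki, \emph{Sasakian geometry and Einstein metrics on spheres}, Perspectives in Riemannian geometry, CRM Proc. Lecture Notes \textbf{40}, Amer. Math. Soc., 2006; arXiv:math/0505221.

\bibitem[BG08]{BG08} C. P. Boyer and K. Galicki, \emph{Sasakian geometry}, Oxford University Press, 2008.

\bibitem[BGK05]{BGK05} C. P. Boyer, K. Galicki, and J. Koll\'ar, \emph{Einstein metrics on spheres}, Ann. of Math. (2) \textbf{162} (2005), 557--580.

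\bibitem[BGKT05]{BGKT05} C. P. Boyer, K. Galicki, J. Koll\'ar, and E. Thomas, \emph{Einstein metrics on exotic spheres in dimensions 7, 11, and 15}, Experiment. Math. \textbf{14} (2005), 59--64.

\bibitem[Bri66]{Bri66} E. Brieskorn, \emph{Beispiele zur Differentialtopologie von Singularit\"aten}, Invent. Math. \textbf{2} (1966), 1--14.

\bibitem[CS19]{CS19} T. C. Collins and G. Sz\'ekelyhidi, \emph{Sasaki-Einstein metrics and K-stability}, Geom. Topol. \textbf{23} (2019), 1339--1413.

\bibitem[DT92]{DT92} W. Ding and G. Tian, \emph{The generalized Moser-Trudinger inequality}, Nonlinear analysis and microlocal analysis, World Scientific, 1992, 57--70.

\bibitem[Fuj21]{Fuj21} K. Fujita, \emph{K-stability of log Fano hyperplane arrangements}, J. Algebraic Geom. \textbf{30} (2021), 603--630.

\bibitem[GK07]{GK07} A. Ghigi and J. Koll\'ar, \emph{K\"ahler-Einstein metrics on orbifolds and Einstein metrics on spheres}, Comment. Math. Helv. \textbf{82} (2007), 877--902. Numbering follows arXiv:math/0507289.

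\bibitem[GMSY07]{GMSY07} J. P. Gauntlett, D. Martelli, J. Sparks, and S.-T. Yau, \emph{Obstructions to the existence of Sasaki-Einstein metrics}, Comm. Math. Phys. \textbf{273} (2007), 803--827.

\bibitem[KM63]{KM63} M. A. Kervaire and J. W. Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[LS14]{LS14} C. Li and S. Sun, \emph{Conical K\"ahler-Einstein metrics revisited}, Comm. Math. Phys. \textbf{331} (2014), 927--973.

\bibitem[LST25]{LST25} Y. Liu, T. Sano, and L. Tasin, \emph{Infinitely many families of Sasaki-Einstein metrics on spheres}, J. Differential Geom. (2025). Numbering follows arXiv:2203.08468.

\bibitem[Tia87]{Tia87} G. Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem[Tia97]{Tia97} G. Tian, \emph{K\"ahler-Einstein metrics with positive scalar curvature}, Invent. Math. \textbf{130} (1997), 1--37.

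\end{thebibliography}

\end{document}
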